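# A short proof of the characterization of Thiele rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Lederer proved that Thiele rules are exactly the approval-based committee rules that are anonymous, neutral, consistent, continuous and independent of losers. They also characterized ballot size weighted approval voting. We derive both theorems from two short lemmas. A single separating hyperplane gives a score under which no winning committee can be improved by one swap. An intermediate value argument then shows that winners maximize this score. The same lemmas also lead to a characterization of all approval-based committee scoring rules.

## 1. Setting and results

Fix a set $C$ of $m\ge2$ candidates and an integer $1\le k\le m-1$. Let $\mathcal A$ be the set of *ballots* (nonempty subsets of $C$) and $\mathcal W$ the set of *committees* ($k$-subsets of $C$). A *profile* assigns a ballot to each member of a finite nonempty set of voters, drawn from an infinite supply. A *rule* $f$ assigns to each profile a nonempty set of winning committees.

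A rule is *anonymous* if it ignores the names of the voters. A profile can then be identified with the vector $p\in\mathbb Z_{\ge0}^{\mathcal A}$ of its ballot counts. We call an anonymous rule *standard* if it satisfies the following three axioms.

- **Neutrality.** $f(\pi p)=\pi f(p)$ for every permutation $\pi$ of $C$.
- **Consistency.** $f(p+q)=f(p)\cap f(q)$ whenever this intersection is nonempty.
- **Continuity.** For all $p,q$ there is an integer $N\ge1$ with $f(Np+q)\subseteq f(p)$.

A *swap* replaces one member of a committee by a non-member. For committees $W,W'$, put
$$I(W,W')=\{X\in\mathcal W: W\cap W'\subseteq X\subseteq W\cup W'\}.$$
The remaining axioms are these.

- **Independence of losers.** A winning committee $W$ still wins if voters remove candidates outside $W$ from their ballots, keeping the ballots nonempty.
- **Weak efficiency.** If a winning committee has a member whom nobody approves, then swapping this member for any non-member gives a winning committee.
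- **Choice set convexity.** If $W,W'\in f(p)$, then $I(W,W')\subseteq f(p)$.

For any function $s:\{0,\dots,k\}\times\{1,\dots,m\}\to\mathbb R$, define
$$S_X(p)=\sum_{B\in\mathcal A}p_B\,s(|B\cap X|,|B|),\qquad f_s(p)=\operatorname*{arg\,max}_{X\in\mathcal W}S_X(p).$$
The rule $f_s$ is

- an *ABC scoring rule* if $s(x,y)$ is nondecreasing in $x$;
- a *Thiele rule* if $s(x,y)=d_1+\dots+d_x$ with all $d_i\ge0$;
- a *ballot size weighted approval voting (BSWAV) rule* if $s(x,y)=\alpha_yx$ with all $\alpha_y\ge0$.

**Theorem 1** (Dong and Lederer [1]). *A rule is a Thiele rule if and only if it is standard and independent of losers.*

**Theorem 2** (Dong and Lederer [1]). *A rule is a BSWAV rule if and only if it is standard, weakly efficient and choice set convex.*

### Previous work

Young [5] characterized single-winner scoring rules by consistency. Building on Skowron, Faliszewski and Slinko [4], Lackner and Skowron [2] characterized ABC scoring rules among rules that output a *ranking* of committees. For rules that output winning sets, they stated a partial characterization [3], whose proof has a gap noted in [1]. Both [1] and [3] leave a full characterization open.

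The only proofs of Theorems 1 and 2 that I know are those in the appendix of [1]. They use seventeen lemmas and treat $k\in\{1,m-1\}$ separately. They construct a separating hyperplane for every pair of committees, and then show that its normal vector is proportional to a sum of normal vectors along a path of swaps. This takes several rank computations. For Thiele rules, it also takes a case distinction between linear and nonlinear scores and a four-stage construction of auxiliary profiles.

### What is new

The main new ingredient is the induction step in Lemma 2. It needs no hyperplanes for committees more than one swap apart, so the rank computations, the four-stage construction and the case distinctions all disappear. The short use of convexity in Section 4 is also new.

The following ideas are borrowed, and are proved here in full. Separating the winning regions is Young's method [5]. From [1] I take the symmetrization of the hyperplane, the test profiles $E$ and $P_c$ (in slightly different form), the plan of inducting on distance inside $I(W,W')$, the way independence of losers is applied, and the treatment of ties.

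Sections 2–4 contain the complete proofs of Theorems 1 and 2. Section 5 is a supplement that characterizes all ABC scoring rules.

## 2. Conventions

The rule that always returns $\mathcal W$ is $f_0$, which belongs to all three classes. When deriving scores from the axioms, we may therefore assume that **$f$ is standard and $f\ne f_0$**.

Consistency gives $f(np)=f(p)$ for integers $n\ge1$. We can thus extend $f$ to $\mathbb Q_{\ge0}^{\mathcal A}$ by setting $f(p/n)=f(p)$ and $f(0)=\mathcal W$. We call all these vectors profiles. Clearing denominators shows that neutrality, consistency and continuity still hold. By consistency, the inclusion in the continuity axiom holds for all sufficiently large $N$. The other axioms will be applied only to integer profiles.

Let $e_B$ be the profile consisting of the single ballot $B$. For a linear functional $u$, write $u(B)=u(e_B)$. For a candidate $c$ and a committee $W$, put
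$$E=\sum_{B\in\mathcal A}e_B,\qquad P_c=\sum_{B\ni c}e_B,\qquad P_W=\sum_{c\in W}P_c .$$
By neutrality, $f(E)=\mathcal W$.

Fix two committees $U=K\cup\{a\}$ and $V=K\cup\{b\}$ that differ by one swap. Let $\sigma$ be the transposition of $a$ and $b$. Call a ballot $B$ *pivotal* if $a\in B$ and $b\notin B$. Its *type* is the pair $(|B\cap U|,|B|)$.

We use two textbook facts.

1. A convex cone in $\mathbb R^n$ other than $\mathbb R^n$ lies in a half-space $\{v\ge0\}$, for some nonzero linear functional $v$.
2. If a rational vector is a nonnegative real combination of rational vectors, then it is a nonnegative rational combination of them. (By Carathéodory's theorem one can use linearly independent vectors, and the coefficients are then rational.)

## 3. Two lemmas

**Lemma 1 (one hyperplane).** *There is a nonzero linear functional $u$ on $\mathbb R^{\mathcal A}$ such that:*

- (a) *$u(p)\ge0$ whenever $U\in f(p)$, and $u(p)\le0$ whenever $V\in f(p)$;*
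- (b) *$u(\sigma p)=-u(p)$ for all $p$;*
- (c) *for pivotal $B$, the value $u(B)$ depends only on the type of $B$.*

*Proof.* Some profile has a losing committee. On a path of swaps from a winner to a loser, some winner is directly followed by a loser. By neutrality, there is therefore a profile $p_0$ with $U\in f(p_0)$ and $V\notin f(p_0)$.

By consistency, the set
$$D=\{p-q:\ U\in f(p),\ V\in f(q)\}$$
is closed under nonnegative rational combinations. It does not contain $-p_0$: if $U\in f(p)$ and $q=p+p_0$, then $f(q)=f(p)\cap f(p_0)$, which excludes $V$. By Fact 2, the real cone generated by $D$ also misses $-p_0$. By Fact 1, some nonzero functional $v$ is nonnegative on $D$. Taking $q=0$ or $p=0$ shows that $v$ satisfies (a).

There is a profile $p_1$ with $U\in f(p_1)$ and $v(p_1)>0$. Otherwise, by neutrality, the finitely many hyperplanes $\ker(v\circ\pi)$ would cover $\mathbb Q_{\ge0}^{\mathcal A}$, which is impossible.

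Let $H$ be the group of permutations that fix $a$ and $b$ and preserve $K$. Put
$$u(p)=\sum_{\pi\in H}\bigl(v(\pi p)-v(\sigma\pi p)\bigr).$$
By neutrality, each of the functionals $v\circ\pi$ and $-v\circ\sigma\pi$ satisfies (a). Hence $u$ does too, and $u(p_1)\ge v(p_1)>0$. Property (b) holds because $\sigma$ commutes with $H$. Property (c) holds because $u$ is $H$-invariant and $H$ is transitive on the pivotal ballots of each type. ∎

Fix such a $u$. Say that $s$ *fits* if
$$s(x,y)-s(x-1,y)=u(B)\quad\text{for every pivotal ballot $B$ of type $(x,y)$.}$$
In that case $u=S_U-S_V$. Indeed, the two sides agree on pivotal ballots and change sign under $\sigma$, and every ballot is pivotal, the $\sigma$-image of a pivotal ballot, or fixed by $\sigma$. By (a) and neutrality, a fitting $s$ therefore satisfies
$$W\in f(p),\ |W\setminus W'|=1\quad\Longrightarrow\quad S_W(p)\ge S_{W'}(p).\tag{1}$$

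By (b), $u(P_a)$ is the sum of $u(B)$ over the pivotal ballots, and these values are not all zero. So
$$u(B)\ge0\text{ for all pivotal }B\quad\Longrightarrow\quad u(P_a)>0.\tag{2}$$

**Lemma 2 (local to global).** *If $s$ fits and $u(P_a)>0$, then $f=f_s$.*

*Proof.* Rescale $u$ and $s$ so that $S_U(P_a)-S_V(P_a)=u(P_a)=1$. By symmetry, $S_X(P_c)$ depends only on whether $c\in X$. Hence there is a constant $\gamma$ with
$$S_X(P_c)=\gamma+\mathbf 1[c\in X].\tag{3}$$

*Step 1: $f(P_W+P_{W'})=I(W,W')$ for all committees $W,W'$.*

Give weight $2$ to the candidates in $W\cap W'$, weight $1$ to those in the symmetric difference $W\triangle W'$, and weight $0$ to the rest. By (3), the score of a committee at this profile is its total weight plus a constant. By (1), every winner consists of $k$ heaviest candidates, so it lies in $I(W,W')$. The permutations of $W\triangle W'$ fix the profile and are transitive on $I(W,W')$. So all members of $I(W,W')$ win, and they have equal scores.

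*Step 2: if $W\in f(p)$, then $S_W(p)\ge S_{W'}(p)$ for every committee $W'$.*

We induct on the distance $t=|W\setminus W'|$, for all profiles and pairs of committees at once. The case $t=0$ is trivial, and $t=1$ is (1). Let $t\ge2$, and suppose that $W\in f(p)$ but $S_W(p)<S_{W'}(p)$.

Put $J=I(W,W')\setminus\{W,W'\}$. Every member of $J$ is at distance less than $t$ from both $W$ and $W'$. Choose distinct $c,c'\in W\setminus W'$ and put $z=P_c-P_{c'}$. By (3),
$$S_X(z)=\mathbf 1[c\in X]-\mathbf 1[c'\in X].$$
This vanishes for $X=W$ and $X=W'$. It takes both values $1$ and $-1$ on $J$, as one sees by swapping $c'$ or $c$ in $W$ for a member of $W'\setminus W$. The continuous function
$$M(\lambda)=\max_{X\in J}S_X(p+\lambda z)$$
therefore tends to $+\infty$ as $\lambda\to\pm\infty$. By induction, $M(0)\le S_W(p)$. By the intermediate value theorem and the density of $\mathbb Q$, there are rationals $\lambda_-<0<\lambda_+$ with
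$$S_W(p)<M(\lambda_\pm)<S_{W'}(p).\tag{4}$$

Let $r=P_W+P_{W'}$ and
$$q_\pm=Nr+p+\lambda_\pm z .$$
For large $N$ these two vectors are profiles, since $r\ge P_c+P_{c'}$ coordinatewise. Increasing $N$ further, continuity and Step 1 give $f(q_\pm)\subseteq I(W,W')$.

The term $Nr$ adds the same score to every member of $I(W,W')$. So (4) says that, at both $q_+$ and $q_-$, some member of $J$ outscores $W$, and $W'$ outscores every member of $J$. By induction, neither $W$ nor any member of $J$ wins. Hence
$$f(q_+)=f(q_-)=\{W'\}.$$
The profile $Nr+p$ is a rational convex combination of $q_+$ and $q_-$, so consistency gives $f(Nr+p)=\{W'\}$. But $W$ wins at both $r$ and $p$, and hence at $Nr+p$. This is a contradiction.

*Step 3: ties.* Step 2 shows that $f(p)\subseteq f_s(p)$ for all $p$. Conversely, let $W\in f_s(p)$. By (3), $W$ is the unique score maximizer at $Np+P_W$ for every $N$. Thus $\{W\}=f(Np+P_W)$, and continuity gives $W\in f(p)$. ∎

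## 4. Proofs of Theorems 1 and 2

Every rule $f_s$ is standard. Anonymity and neutrality are clear. Consistency holds because scores are additive. Continuity holds because each strict score inequality at $p$ persists at $Np+q$ for large $N$.

### Proof of Theorem 1

Under a Thiele rule, removing approvals outside $W$ preserves the score of $W$ and raises no other score. So Thiele rules are independent of losers.

Conversely, let $f$ be independent of losers. Since $f(E)=\mathcal W$, we have $u(E)=0$. Let $B$ be pivotal, and put $x=|B\cap U|$.

First, in $E$, shrink the ballot $B$ to $B\cap U$. Only candidates outside $U\cup V$ are removed, so $U$ and $V$ both still win. By (a), $u(B)=u(B\cap U)$. The ballot $B\cap U$ is pivotal of type $(x,x)$, so by (c) this value is a number $d_x$ that depends only on $x$.

Second, in $E$, shrink the ballot $B\cup\{b\}$ to $B$. Then $U$ still wins, so (a) and (b) give
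$$d_x=u(B)\ge u(B\cup\{b\})=0 .$$

Every $x\in\{1,\dots,k\}$ occurs in this way, and $s(x,y)=d_1+\dots+d_x$ fits. By (2) and Lemma 2, $f$ is the Thiele rule $f_s$. ∎

### Proof of Theorem 2

A BSWAV rule gives each candidate $c$ the weight $\sum_{B\ni c}p_B\alpha_{|B|}\ge0$. Its winners are the committees that contain every candidate above the $k$-th largest weight and none below it. This gives convexity. If a winner has an unapproved member, then this member and all non-members have weight $0$. This gives weak efficiency.

Conversely, let $f$ be choice set convex and weakly efficient. Let $B$ be pivotal, and let $\tau$ transpose a candidate in $B\setminus\{a\}$ with one outside $B\cup\{b\}$. The profile
$$p=E+e_B-e_{\sigma B}-e_{\tau B}+e_{\sigma\tau B}$$
satisfies $\sigma\tau p=p$ and $p+\sigma p=2E$.

Take $X\in f(p)$. By neutrality, $\sigma\tau X\in f(p)$. The committee $\sigma X$ agrees with $\sigma\tau X$ on $\{a,b\}$ and with $X$ elsewhere, so convexity gives $\sigma X\in f(p)$. Since also $\sigma X\in f(\sigma p)$, consistency gives
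$$f(p)\cap f(\sigma p)=f(2E)=\mathcal W .$$
By (a) and (b), it follows that $0=u(p)=2u(B)-2u(\tau B)$.

Any two pivotal ballots of the same size are linked by such transpositions. So there are numbers $\alpha_1,\dots,\alpha_{m-1}$ with $u(B)=\alpha_{|B|}$ for all pivotal $B$. Setting $\alpha_m=0$, we see that $s(x,y)=\alpha_yx$ fits.

It remains to check the signs. Let $B$ be a ballot of size $y<m$. Applying weak efficiency repeatedly, we find $X\in f(e_B)$ with $X\subseteq B$ or $B\subseteq X$. Then $X\cap B\ne\emptyset$ and $X\cup B\ne C$. Swapping a member of $X\cap B$ for a candidate outside $X\cup B$ changes the score by $-\alpha_y$, so (1) gives $\alpha_y\ge0$. By (2) and Lemma 2, $f$ is the BSWAV rule $f_s$. ∎

## 5. Supplement: all ABC scoring rules

We need a version of the familiar candidate monotonicity axiom that preserves ballot sizes.

- **Replacement monotonicity.** Suppose $c$ belongs to some winning committee, and a voter who does not approve $c$ replaces one of her approved candidates by $c$. Then $c$ still belongs to some winning committee.

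**Theorem 3.**

1. *Every standard, weakly efficient rule equals $f_s$ for some $s$, not necessarily nondecreasing.*
2. *A rule is an ABC scoring rule if and only if it is standard, weakly efficient and replacement monotone.*

The next lemma adapts Lemma 7 of [1] and condenses its proof.

**Lemma 3.** *If $f\ne f_0$ is standard and weakly efficient, then $f(P_c)=\{X\in\mathcal W:c\in X\}$ for every candidate $c$.*

*Proof.* Call a profile *null* if all committees win. Adding a null profile never changes the winners. For $Y\subseteq C$, put $Q_Y=\sum_{B\cap Y=\emptyset}e_B$.

Since $f\ne f_0$, some $e_B$ is not null. If $B$ is inclusion-minimal with this property, then $Q_{C\setminus B}$ is not null either. We may therefore choose an inclusion-minimal $Y$ such that $Q_Y$ is not null. It is nonempty because $Q_\emptyset=E$.

For $c\in Y$, put $R_c=\sum_{B\cap Y=\{c\}}e_B$. Then $Q_Y+R_c=Q_{Y\setminus\{c\}}$ is null. For $c,c'\in Y$ it follows that
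$$f(R_c)=f(R_c+Q_Y+R_{c'})=f(R_{c'}).$$
Call this common set $F$. It is disjoint from $f(Q_Y)$, since otherwise consistency would give $F\cap f(Q_Y)=\mathcal W$.

Let $L$ be the set of committees $X$ that minimize $|X\cap Y|$. The permutations preserving $Y$ are transitive on $L$, and they preserve both $F$ and $f(Q_Y)$. Weak efficiency lets us swap members of $Y$ out of a winner at $Q_Y$ until we reach $L$. Hence $L\subseteq f(Q_Y)$.

If $|Y|\ge2$, then each member of $Y$ is unapproved in some $R_c$. The same argument then gives $L\subseteq F$, contradicting disjointness. So $Y=\{c\}$, $R_c=P_c$ and $L=\{X:c\notin X\}$. Since $F$ avoids $L$, neutrality gives the claim, first for $c$ and then for every candidate. ∎

*Proof of Theorem 3.* For part 1, let $f\ne f_0$. Define $s$ by $s(0,y)=0$ and the following increments: $s(x,y)-s(x-1,y)$ is $u(B)$ if there is a pivotal $B$ of type $(x,y)$, and is $0$ otherwise. By (c), this is well defined, and $s$ fits.

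Lemma 3 and consistency give $f(P_U)=\{U\}$. Since $u\neq0$, (b) gives a ballot $B_0$ with $u(B_0)<0$. By continuity, $U$ wins at $NP_U+e_{B_0}$ for large $N$, so (a) forces $u(P_U)>0$. By (b), $u(P_c)=0$ for $c\in K$. Thus $u(P_a)>0$, and Lemma 2 gives $f=f_s$.

For part 2, first consider an ABC scoring rule. Swapping out an unapproved member cannot lower a committee's score, so the rule is weakly efficient. Replacing an approved candidate by $c$ weakly raises the scores of committees containing $c$ and weakly lowers all other scores. So the rule is replacement monotone.

Conversely, suppose the rule in part 1 is replacement monotone, and let $B$ be pivotal. Put $r=P_U+P_V$. Step 1 of Lemma 2 gives $f(r)=\{U,V\}$, so $u(r)=0$. For large $N$, the profiles
$$p=Nr+e_B+e_{\sigma B},\qquad p'=Nr+2e_B$$
have all their winners in $\{U,V\}$. Since $\sigma p=p$, both $U$ and $V$ win at $p$. The profile $p'$ arises from $p$ when one voter replaces $b$ by $a$, so $U$ wins at $p'$. Hence $0\le u(p')=2u(B)$. All increments of $s$ are therefore nonnegative. ∎

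**Replacement monotonicity cannot be dropped.** Let $C=\{1,2,3,4\}$ and $k=2$. Put $s(2,2)=2$ and $s(0,2)=1$, and let all other values be $0$. Then
$$S_X(p)=2p_X+p_{C\setminus X}.$$
If a winner $X$ has an unapproved member, then $p_X=0$. Comparing $X$ with $C\setminus X$ forces $p_{C\setminus X}=0$. The maximum score is then $0$, so all committees win. Thus $f_s$ is standard and weakly efficient.

At the profile with ballots $\{1,2\},\{3,4\},\{1,3\}$, the committee $\{1,2\}$ wins and $\{1,3\}$ loses. Under any nondecreasing $s'$, however, the score of $\{1,3\}$ minus that of $\{1,2\}$ is $s'(1,2)-s'(0,2)\ge0$. So $f_s$ is not an ABC scoring rule.

This rule also satisfies $f_s(e_X+e_{X'})=\{X,X'\}$ for all committees $X,X'$, and hence meets the "2-nonimposition" hypothesis of [3, Theorem 1]. The hypotheses of that statement therefore do not force the scoring function to be nondecreasing.
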